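\documentclass[leqno]{amsart}
\usepackage{amssymb}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Th}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Scal}{\mathcal S}
\newcommand{\Ccal}{\mathcal C}

\begin{document}

\title[Mittag-Leffler conditions and cotorsion pairs]{Mittag-Leffler conditions in cotorsion pairs of finite type: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Angeleri H\"ugel and Herbera on stationary and Mittag-Leffler modules in a cotorsion pair of finite type. For each module in the left-hand class, we construct a direct system of finitely presented modules from that class in which strict stationarity is witnessed by every transition map. The rest of the theorem follows from Hom-tensor duality and a direct splitting argument. We also recover the application to tilting modules.
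\end{abstract}

\maketitle

\noindent{\bf Contents:}
\begin{tabbing}
1.\; \=Stationary modules and duality\hspace{3cm}\=\pageref{dual}\\
2.\>Finitely presented submodules\>\pageref{sub}\\
3.\>Cotorsion pairs\>\pageref{cot}
\end{tabbing}

\section*{Introduction}

Since the work of Raynaud and Gruson \cite{RG}, it has been known that the behavior of $M\otimes_R-$ on products is governed by a Mittag-Leffler condition on a direct limit presentation of $M$. Relative forms of this condition were studied by Rothmaler \cite{R} and Zimmermann \cite{Z}, and they became a tool in tilting theory through \cite{BH,BS}.

Angeleri H\"ugel and Herbera \cite{AH} developed the relative theory and applied it to a cotorsion pair $(\Mcal,\Lcal)$ of finite type. Their main theorem \cite[Theorem~9.5]{AH} has three parts. First, it identifies the $\Lcal$-stationary modules with the modules that are Mittag-Leffler relative to the Tor-orthogonal class of $\Mcal$. Next, it shows that the modules in $\Mcal$ are strict $\Lcal$-stationary. Finally, it characterizes the countably generated modules in $\Mcal$ by stationarity and membership in $\varinjlim\Scal$, where $\Scal$ consists of the modules in $\Mcal$ with a resolution by finitely generated projectives. We prove the whole statement, over an arbitrary ring, as Theorem~\ref{main}.

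\medskip

The original proof goes through dominating maps, preenvelopes, matrix subgroups and transfinite filtrations. Later work has shortened parts of it. The shortest route through the literature that we know of has four steps.
\begin{itemize}
\item[(a)] The equivalences follow from the duality results of Zimmermann \cite{Z} and Herbera \cite{H}.
\item[(b)] Strict stationarity follows from a reduced product argument of \v Saroch and \v S\v tov\'\i\v cek, see \cite{SS} and \cite[Lemma~4.2]{S}.
\item[(c)] The inclusion $\Mcal\subseteq\varinjlim\Scal$ is a separate theorem of Angeleri H\"ugel and Trlifaj \cite[Theorem~2.3]{AT}. Makkai, Rosick\'y and Vok\v r\'\i nek \cite[Remark~5.5]{MRV} deduce it from their fat small object argument.
\item[(d)] For the countable case, one shows that the module is countably presented \cite[Corollary~5.3]{AH}, and then applies the vanishing criterion of Bazzoni and Herbera \cite[Theorem~5.1]{BH}.
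\end{itemize}

Our main simplification is that (b) comes for free with a suitable proof of (c). A construction in $\omega$ steps realizes $M\in\Mcal$ as a direct summand of a union of modules from $\Scal$. Using the projection onto $M$ as transition map, we get a direct system in $\Scal$ with limit $M$, and its strict stationarity is a one-line computation. Step (d) is replaced by writing down a section. Step (a) is not new, but we prove what is needed of it in Proposition~\ref{duality}. The resulting proof uses no transfinite induction, reduced products, model theory or derived limits. Its only inputs beyond basic homological algebra are the textbook facts (D1)--(D3) below.

The individual devices have well-known sources. The construction in Lemma~\ref{cells} is that of Eklof and Trlifaj \cite{ET}. Passing to finitely many of its pieces is the simplest case of the idea behind Hill's lemma, see \cite{GT,MRV}. Presenting a retract as a limit along an idempotent is a standard trick, and the successive correction of liftings in Section~\ref{cot} is the classical Mittag-Leffler argument. Our contribution is the way they are combined. Note that \cite[Lemma~4.2]{S} also covers classes that are not of finite type, which we do not consider.

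\medskip

Section~\ref{dual} treats duality, and Section~\ref{sub} contains the construction. In Section~\ref{cot} we prove the theorem and apply it to tilting modules. References to \cite{AH} follow the numbering of the preprint of April 2007.

\bigskip

{\bf Notation.} Modules are right modules over a ring $R$ unless stated otherwise. We write $\mathrm{mod}\text{-}R$ for the modules with a resolution by finitely generated projectives, and $\varinjlim\Scal$ for the direct limits of modules from a class $\Scal$. The classes $\Scal^\perp$, ${}^\perp\Scal$ and $\Scal^\intercal$ are defined by the vanishing of $\Ext^1_R(\Scal,-)$, $\Ext^1_R(-,\Scal)$ and $\Tor_1^R(\Scal,-)$, respectively.

A \emph{dual} of a left module $Q$ is a module $Q^\bullet=\Hom_A(Q,V)$, where ${}_RQ_A$ is a bimodule and $V_A$ is an injective cogenerator. An example is the character module $Q^*=\Hom_{\mathbb Z}(Q,\mathbb Q/\mathbb Z)$. We use the following facts, see \cite{EJ} or \cite[\S1.2]{GT}.
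\begin{itemize}
\item[(D1)] For every module $N$ there are natural isomorphisms
\begin{align*}
\Hom_R(N,Q^\bullet)&\cong\Hom_A(N\otimes_RQ,V),\\
\Ext^1_R(N,Q^\bullet)&\cong\Hom_A(\Tor_1^R(N,Q),V).
\end{align*}
The first shows that $Q^\bullet$ is pure-injective.
\item[(D2)] For finitely presented $F$, the functor $F\otimes_R-$ commutes with products, and $F\otimes_RB^*\cong\Hom_R(F,B)^*$ naturally. Hence $\Tor_1^R(S,B^*)\cong\Ext^1_R(S,B)^*$ for $S\in\mathrm{mod}\text{-}R$.
\item[(D3)] The evaluation map $\delta\colon B\to B^{**}$ is a pure monomorphism.
\end{itemize}

\section{Stationary modules and duality}\label{dual}

Let $(F_\alpha,u_{\beta\alpha})_{\alpha\le\beta\in I}$ be a direct system of finitely presented modules with limit $M$ and canonical maps $u_\alpha$. Put $F_\infty=M$ and $u_{\infty\alpha}=u_\alpha$. For $\alpha\in I$ and $\alpha\le\beta\le\infty$, a module $B$ and a left module $Q$, set
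\[
H_{\beta\alpha}(B)=\Hom_R(F_\beta,B)\,u_{\beta\alpha},
\qquad
K_{\beta\alpha}(Q)=\ker(u_{\beta\alpha}\otimes Q).
\]
As $\beta$ grows, the first groups decrease and the second increase. Moreover, $K_{\infty\alpha}(Q)=\bigcup_{\beta\in I}K_{\beta\alpha}(Q)$. The word \emph{eventually} will mean for all sufficiently large $\beta\in I$.

\begin{Def}
(1) The system is \emph{$B$-stationary} if, for each $\alpha$, the groups $H_{\beta\alpha}(B)$ are eventually constant. It is \emph{strict $B$-stationary} if they are eventually equal to $H_{\infty\alpha}(B)$. A module is \emph{(strict) $B$-stationary} if it is the limit of such a system. For a class of modules, the condition is imposed for each member $B$.

(2) For a class $\mathcal Q$ of left modules, $M$ is \emph{$\mathcal Q$-Mittag-Leffler} if
\[
\rho\colon M\otimes_R\prod_{j\in J}Q_j\longrightarrow\prod_{j\in J}(M\otimes_RQ_j)
\]
is injective whenever all $Q_j$ lie in $\mathcal Q$. For $\mathcal Q=\{Q\}$ we say \emph{$Q$-Mittag-Leffler}.

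(3) A module $B$ is \emph{locally pure-injective} if, given a pure monomorphism $\varepsilon\colon B\to Y$ and a finite subset of $B$, there is $r\colon Y\to B$ such that $r\varepsilon$ fixes that subset pointwise.
\end{Def}

The next proposition collects known translations between these notions, cf.\ \cite[3.3]{Z}, \cite[Theorem~5.1]{AH} and \cite{H}.

\begin{Prop}\label{duality}
Fix any direct system as above, with limit $M$.
\begin{itemize}
\item[(i)] $M$ is $Q$-Mittag-Leffler if and only if, for each $\alpha$, the groups $K_{\beta\alpha}(Q)$ are eventually constant.
\item[(ii)] $M$ is $Q$-Mittag-Leffler if and only if the system is $Q^\bullet$-stationary, if and only if it is strict $Q^\bullet$-stationary.
\item[(iii)] $M$ is $B^*$-Mittag-Leffler if and only if the system is $B$-stationary. In this case, the system is strict $B$-stationary provided $B$ is locally pure-injective.
\end{itemize}
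\end{Prop}

\begin{proof}
(i) By (D2), $M\otimes Q^J=\varinjlim\,(F_\alpha\otimes Q)^J$. A family $(x_j)\in(F_\alpha\otimes Q)^J$ represents an element of $\ker\rho$ precisely when all $x_j$ lie in $K_{\infty\alpha}(Q)$. It represents zero precisely when all $x_j$ lie in a single $K_{\beta\alpha}(Q)$ with $\beta\in I$. This proves the if-part. For the converse, take the family of all elements of $K_{\infty\alpha}(Q)$.

(ii) As $V$ is injective, (D1) identifies $H_{\beta\alpha}(Q^\bullet)$ with the group of $A$-linear maps $F_\alpha\otimes Q\to V$ vanishing on $K_{\beta\alpha}(Q)$, for every $\beta\le\infty$. As $V$ is a cogenerator, each of these two groups determines the other. Now apply (i), noting that an eventual value of $K_{\beta\alpha}(Q)$ must be $K_{\infty\alpha}(Q)$.

(iii) For $\beta\in I$, (D2) identifies $K_{\beta\alpha}(B^*)$ with the group of characters of $\Hom_R(F_\alpha,B)$ vanishing on $H_{\beta\alpha}(B)$. Again each determines the other, and (i) gives the equivalence.

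When these conditions hold, the system is strict $B^{**}$-stationary by (ii). So, for given $\alpha$ and large $\beta$, every $f\in H_{\beta\alpha}(B)$ satisfies $\delta f=hu_\alpha$ for some $h\colon M\to B^{**}$. If $B$ is locally pure-injective, (D3) yields $r\colon B^{**}\to B$ such that $r\delta$ fixes the finitely generated module $f(F_\alpha)$ pointwise. Then $f=rhu_\alpha\in H_{\infty\alpha}(B)$.
\end{proof}

\section{Finitely presented submodules}\label{sub}

From now on, $(\Mcal,\Lcal)$ is a \emph{cotorsion pair of finite type}. This means that
\[
\Mcal={}^\perp\Lcal\quad\text{and}\quad\Lcal=\Mcal^\perp=\Scal^\perp,
\quad\text{where }\Scal=\Mcal\cap\mathrm{mod}\text{-}R.
\]
The class $\Scal$ contains $R$, and it is closed under extensions by the horseshoe lemma.

\begin{Def}
A submodule $S$ of a module $X$ is \emph{good} if $S\in\Scal$ and every homomorphism from $S$ to a module in $\Lcal$ extends to $X$.
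\end{Def}

\begin{Lemma}\label{cells}
Every $M\in\Mcal$ is a direct summand of a module $X$ in which each finite subset is contained in a good submodule.
\end{Lemma}

\begin{proof}
Consider the set of pairs $\Omega\subseteq P$ with $P=R^k$ for some $k$ and $P/\Omega\in\Scal$. Each $\Omega$ is finitely generated. A module $L$ lies in $\Lcal$ exactly when, for all these pairs, every map $\Omega\to L$ extends to $P$.

Start with an epimorphism $p_0\colon X_0\to M$ from a free module. Given $p_n\colon X_n\to M$, list all triples $(P_j,\Omega_j,a_j)$ consisting of such a pair and a map $a_j\colon\Omega_j\to\ker p_n$. Form the pushout
\[
X_{n+1}=\Bigl(X_n\oplus\bigoplus_jP_j\Bigr)\Big/\bigl\langle a_j(w)-w\mid w\in\Omega_j,\ \text{all }j\bigr\rangle .
\]
It contains $X_n$, with quotient $\bigoplus_jP_j/\Omega_j$, and the canonical maps $b_j\colon P_j\to X_{n+1}$ extend the $a_j$. Extend $p_n$ to $p_{n+1}$ by setting $p_{n+1}b_j=0$.

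Let $X=\bigcup_nX_n$ and $p=\bigcup_np_n$. Any map $\Omega\to\ker p$ lands in some $\ker p_n$, so it is one of the $a_j$, and $b_j$ extends it. Hence $\ker p\in\Lcal$, and $p\colon X\to M$ splits.

Now let $L\in\Lcal$. Extending a map $g\colon X_n\to L$ to $X_{n+1}$ amounts to choosing, independently for each $j$, an extension $g_j\colon P_j\to L$ of $ga_j$. This is always possible, so good submodules of $X_n$ are good in $X$. It remains to show, by induction on $n$, that each finite subset of $X_n$ lies in a good submodule of $X_n$.

For $n=0$, take a finitely generated free summand. A finite subset of $X_{n+1}$ lies in a module
\[
S=S'+\sum_{j\in J}b_j(P_j)
\]
with $J$ finite and $S'$ good in $X_n$. By the inductive hypothesis, we can choose $S'$ so that it also contains $a_j(\Omega_j)$ for all $j\in J$. Then $S/S'\cong\bigoplus_{j\in J}P_j/\Omega_j$, so $S\in\Scal$. Given $f\colon S\to L$, extend $f|_{S'}$ to $g\colon X_n\to L$. Then extend $g$ to $X_{n+1}$, choosing $g_j=fb_j$ for $j\in J$. The resulting map extends $f$, so $S$ is good.
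\end{proof}

\begin{Prop}\label{system}
Every $M\in\Mcal$ is the limit of a direct system in $\Scal$ that is strict $L$-stationary for all $L\in\Lcal$. In fact, $H_{\beta\alpha}(L)=H_{\infty\alpha}(L)$ whenever $\alpha<\beta$.
\end{Prop}

\begin{proof}
Take $X$ from Lemma~\ref{cells}, and let $e$ be an idempotent endomorphism of $X$ with image $M$. Let $I$ be the set of pairs $(S,n)$ with $S$ good in $X$ and $n\in\mathbb N$, ordered by
\[
(S,n)<(S',n')\iff n<n'\ \text{ and }\ e(S)\subseteq S'.
\]
This relation is transitive because $e^2=e$. By Lemma~\ref{cells}, $I$ is directed and has no maximal element. For $\alpha=(S,n)$ put $F_\alpha=S$, and let both $u_{\beta\alpha}$, for $\beta>\alpha$, and $u_\alpha\colon S\to M$ be given by $e$. These maps are compatible, the images of the $u_\alpha$ cover $M$, and $\ker u_\alpha=\ker u_{\beta\alpha}$ for $\beta>\alpha$. Thus $M=\varinjlim F_\alpha$.

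Finally, any $g\colon F_\beta\to L$ extends to some $h\colon X\to L$, and $gu_{\beta\alpha}=(h|_M)\,u_\alpha$ for $\alpha<\beta$.
\end{proof}

\section{Cotorsion pairs}\label{cot}

We can now assemble the proof of \cite[Theorem~9.5]{AH}.

\begin{Th}\label{main}
Let $(\Mcal,\Lcal)$ be a cotorsion pair of finite type, with $\Scal=\Mcal\cap\mathrm{mod}\text{-}R$ and $\Ccal=\Mcal^\intercal$. Write $\Lcal'$ for the class of locally pure-injective members of $\Lcal$, and choose any dual $C^\bullet$ for each $C\in\Ccal$. For a module $M$, these five conditions are equivalent.
\begin{itemize}
\item[(1)] $M$ is $\Lcal$-stationary.
\item[(2)] $M$ is $C$-Mittag-Leffler for each $C\in\Ccal$.
\item[(3)] $M$ is $\Ccal$-Mittag-Leffler.
\item[(4)] $M$ is strict $C^\bullet$-stationary for each $C\in\Ccal$.
\item[(5)] $M$ is strict $\Lcal'$-stationary.
\end{itemize}
All modules in $\Mcal$ are strict $\Lcal$-stationary, and hence $\Ccal$-Mittag-Leffler. A countably generated module lies in $\Mcal$ if and only if it lies in $\varinjlim\Scal$ and is $\Lcal$-stationary, if and only if it lies in $\varinjlim\Scal$ and is strict $\Lcal$-stationary.
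\end{Th}

\begin{proof}
By (D1), a left module lies in $\Ccal$ if and only if a dual of it lies in $\Mcal^\perp=\Lcal$. Since also $\Lcal=\Scal^\perp$, the same formula gives $\Ccal=\Scal^\intercal$. By (D2), it follows that $B^*\in\Ccal$ for all $B\in\Lcal$.

$(1)\Rightarrow(2)$ and $(4)\Rightarrow(2)$ follow from Proposition~\ref{duality}(ii), applied to $C^*\in\Lcal$ and to $C^\bullet$, respectively.

$(2)\Rightarrow(1)$ and $(2)\Rightarrow(5)$ follow from Proposition~\ref{duality}(iii).

$(5)\Rightarrow(4)$ holds because $C^\bullet$ is a pure-injective module in $\Lcal$.

$(2)\Rightarrow(3)$. For a family $(C_j)_{j\in J}$ in $\Ccal$, the module $C=\bigoplus_jC_j$ lies in $\Ccal$. The map $\rho$ for $\prod_jC_j$ is a retract of the map $\rho$ for $C^J$, so it is injective. The converse implication is trivial.

\smallskip

By Proposition~\ref{system}, every module in $\Mcal$ lies in $\varinjlim\Scal$ and is strict $\Lcal$-stationary. In particular it satisfies (1), and hence (3).

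\smallskip

It remains to consider an $\Lcal$-stationary module $M\in\varinjlim\Scal$ with generators $m_0,m_1,\dots$. We must split a given exact sequence
\[
0\longrightarrow L\longrightarrow E\stackrel{\pi}{\longrightarrow}M\longrightarrow0,\qquad L\in\Lcal .
\]
Write $M=\varinjlim F_\alpha$ with $F_\alpha\in\Scal$. Since $R$ and $L^*$ lie in $\Ccal$, condition (2) and Proposition~\ref{duality} show that $K_{\beta\alpha}(R)$ and $H_{\beta\alpha}(L)$ are eventually constant for each $\alpha$. So we can choose $\alpha_0\le\alpha_1\le\cdots$ such that, with $S_n=F_{\alpha_n}$, $v_n=u_{\alpha_n}$ and $f_n=u_{\alpha_{n+1}\alpha_n}$,
\begin{gather*}
m_n\in v_n(S_n),\qquad \ker v_n=\ker f_n,\\
\Hom_R(S_{n+1},L)\,f_n=\Hom_R(S_{n+2},L)\,f_{n+1}f_n .
\end{gather*}

As $\Ext^1_R(S_n,L)=0$, each $v_n$ lifts to $E$. We choose liftings $s_n\colon S_n\to E$ recursively, with $s_1$ arbitrary. Given $s_{n+1}$, take any lifting $s$ of $v_{n+2}$. Then $s_{n+1}-sf_{n+1}$ maps into $L$, so
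\[
(s_{n+1}-sf_{n+1})f_n=gf_{n+1}f_n\quad\text{for some }g\colon S_{n+2}\to L.
\]
Put $s_{n+2}=s+g$. The maps $t_n=s_{n+1}f_n$ now satisfy $t_{n+1}f_n=t_n$ and $\pi t_n=v_n$, and $t_n$ vanishes on $\ker v_n$. Therefore $v_n(x)\mapsto t_n(x)$ is a well-defined section of $\pi$ on $\bigcup_nv_n(S_n)=M$.
\end{proof}

We close with the application to tilting theory \cite[Corollary~9.8]{AH}. Let $(\Mcal,\Lcal)$ be the cotorsion pair of a tilting module $T$. It is of finite type by \cite{BH,BS}. Let $W$ be a cotilting left module with cotilting class $\Ccal$. We use two basic properties of such modules, see \cite[Chapters 5 and 8]{GT}. First, $T\in\Mcal\cap\Lcal$ and $W\in\Ccal$. Second, all $L\in\Lcal$ and $C\in\Ccal$ fit into exact sequences
\[
0\to L_1\to T^{(J)}\to L\to0,\qquad 0\to C\to W^{J'}\to C_1\to0
\]
with $L_1\in\Lcal$ and $C_1\in\Ccal$.

\begin{Cor}
In this situation, a module $M\in\varinjlim\Scal$ satisfies conditions {\rm(1)--(5)} if and only if it is $T$-stationary, if and only if it is $W$-Mittag-Leffler.
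\end{Cor}

\begin{proof}
Both conditions are necessary, by (1) and (2). For sufficiency, write $M=\varinjlim F_\alpha$ with $F_\alpha\in\Scal$.

If $M$ is $T$-stationary, then so is this system, by Proposition~\ref{duality}(iii). Since $\Ext^1_R(F_\beta,L_1)=0$, the map $\Hom_R(F_\beta,T)^{(J)}\to\Hom_R(F_\beta,L)$ is onto. Hence $H_{\beta\alpha}(L)$ is the image of $H_{\beta\alpha}(T)^{(J)}$, and it is eventually constant. This gives (1).

Suppose that $M$ is $W$-Mittag-Leffler. Since $\Tor_1^R(F_\beta,C_1)=0$, the map $F_\beta\otimes C\to(F_\beta\otimes W)^{J'}$ is injective. Hence $K_{\beta\alpha}(C)$ is the preimage of $K_{\beta\alpha}(W)^{J'}$, and Proposition~\ref{duality}(i) gives (2).
\end{proof}

\begin{Remark}
The finiteness property of $T$ over its endomorphism ring \cite[Corollary~9.9(1)]{AH} can be read off from Lemma~\ref{cells}. Write $T$ as a summand of $X$, and let $S$ be a good submodule of $X$ containing $x_1,\dots,x_k\in T$. Maps $S\to T$ extend to $X$, and so do endomorphisms of $T$. Thus
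\[
\sum_{i=1}^k\End_R(T)\,x_i=\{f(x_1,\dots,x_k)\mid f\in\Hom_R(S^k,T)\}.
\]
As $S^k$ is finitely presented, this says that every finitely generated $\End_R(T)$-submodule of $T$ is a finite matrix subgroup.
\end{Remark}

\end{document}
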